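\documentclass[11pt, oneside]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{conj}{Conjecture}
\newtheorem{prop}{Proposition}
\newtheorem{definition}{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{The size of estimated transversality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Donaldson asked how much estimated transversality asymptotically holomorphic sections can have. For $n+1$ sections over a symplectic manifold of dimension $2n$, this amounts to asking how large $\eta$ can be if the sum of their squared norms lies between $\eta$ and $1$. Sena-Dias proved that $\eta$ stays away from $1$. We prove that $\eta<0.836$ in every dimension, while $0.793$ is attained on a $2$-torus, and that $\eta\le 54/\log n$, so the best constant tends to zero with the dimension. We also bound $\eta$ for any number $N$ of sections. In real dimensions $2$, $8$ and $24$ we determine the best value of $1-\eta$, as a function of $N$, up to a constant factor.
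\end{abstract}

\section{Introduction}

Donaldson's constructions of symplectic submanifolds \cite{do1} and of Lefschetz pencils \cite{do2} rest on sections of high powers of a line bundle which are nearly holomorphic and are transverse to zero with a uniform estimate. The proofs say little about the size of the constant in this estimate, and in \cite{do2} Donaldson asked for its best value. When there are more sections than complex dimensions, their derivative is nowhere onto, and estimated transversality is just a lower bound for their norm. This is the case studied by Sena-Dias in \cite{sd}, and it is our subject here.

Let $(X,\omega)$ be a closed symplectic manifold of dimension $2n$ with a compatible almost complex structure $J$. Let $L\to X$ be a Hermitian line bundle with a unitary connection of curvature $-i\omega$. Suppose that, for infinitely many $k$, we have an $N$-tuple $s_k=(s_{k,1},\dots,s_{k,N})$ of smooth sections of $L^k$, with
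\begin{equation}\label{hyp}
\sup_X|\bar\partial s_k|=o(\sqrt k),\qquad \eta\le |s_{k,1}|^2+\dots+|s_{k,N}|^2\le 1 .
\end{equation}
The first condition is weaker than Donaldson's, which asks for $\bar\partial s_k$ to be bounded. For $N\ge n+1$, let $\eta(n,N)$ be the supremum of the numbers $\eta$ that occur in (\ref{hyp}), over all $X$, $\omega$, $J$, $L$ and all sequences.

The main theorem of \cite{sd} bounds $\eta$ away from $1$ when $N=n+1$ and $\bar\partial s_k$ is bounded. The bound is made explicit there only for $S^2$, where it is about $\exp(-10^{-36})$. We know of no later improvement. We prove the following.

\begin{theorem}\label{main}
For every $n\ge1$,
\[
3.5^{-n}\le\eta(n,n+1)\le \frac{15+e^{8/5}}{16\,e^{2/5}}<0.836 .
\]
Moreover $\eta(1,2)>0.793$.
\end{theorem}

So for surfaces the best universal constant is now known to within $6\%$. In high dimension much more is true than a gap below $1$: no positive constant works in all dimensions, even if $o(n)$ extra sections are allowed.

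\begin{theorem}\label{high}
For $1\le m<n$,
\[
\eta(n,n+m)\le\frac{54}{\log(n/m)} .
\]
In particular $\eta(n,n+1)\le 54/\log n$, which tends to zero as $n\to\infty$.
\end{theorem}

The proofs of these two results use the ramification of the map to projective space defined by the sections. With many sections that map can be an embedding. A gap below $1$ persists nevertheless, and its size is governed by sphere packing.

\begin{theorem}\label{many}
There are constants $C_n$ such that, for all $N\ge n+1$,
\[
\exp\big(-2(2\,n!\,N)^{1/n}\big)\le 1-\eta(n,N)\le C_n\exp\big(-\tfrac12(2\,n!\,N)^{1/n}\big).
\]
For $n=1$, $4$ and $12$, with $c_1=\pi/\sqrt3$, $c_4=\pi$ and $c_{12}=2\pi$,
\[
\exp\big(-c_nN^{1/n}\big)\le 1-\eta(n,N)\le C_n\exp\big(-c_nN^{1/n}\big).
\]
\end{theorem}

Several ingredients come from earlier work. Passing to a rescaled limit on flat space, and looking at the curvature of the pulled back Fubini--Study metric, are ideas of \cite{sd}; limit sections are also developed by Mohsen \cite{mo}. The upper bounds for $\eta$ in Theorem \ref{many} use the linear programming method of Cohn and Elkies \cite{ce} and Cohn and Kumar \cite{ck}. For a single function of one variable, this method was recently applied to the Abrikosov problem by Di Fratta and Slastikov \cite{dfs} and by Cheng \cite{ch}. Our Proposition \ref{lp} extends their inequality to several functions of several variables. The sharp exponents rely on auxiliary functions built in \cite{ckmrv} for $n=4,12$ and in the preprint \cite{oa} for $n=1$; nothing else here depends on those two papers. The hexagonal example behind the number $0.793$ is familiar in the theory of Gabor frames \cite{sb,fa}.

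The paper is organized as follows. Section \ref{back} reduces the problem to one about entire functions. Section \ref{explicit} proves the upper bound in Theorem \ref{main}. Section \ref{theta} constructs the examples that give all our lower bounds for $\eta$. Section \ref{dim} proves Theorem \ref{high}, and Section \ref{any} proves Theorem \ref{many}. The last section states what remains open.

\section{Background}\label{back}

\subsection{Limits of asymptotically holomorphic sections}

We write $\langle z,a\rangle=\sum z_j\bar a_j$ on $\C^n$.

\begin{definition}
Let $0<\eta\le1$. An entire map $f:\C^n\to\C^N$ is $\eta$-uniform if its density $\rho(z)=|f(z)|^2e^{-|z|^2}$ satisfies $\eta\le\rho\le1$ everywhere.
\end{definition}

The next lemma is the limiting argument of \cite{sd}, carried out on balls of every radius.

\begin{lemma}\label{limit}
If a sequence satisfies (\ref{hyp}) with $\eta>0$, then there is an $\eta$-uniform map $\C^n\to\C^N$.
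\end{lemma}

\noindent{\bf proof}: Near a point of $X$ choose coordinates $w$ in which $\omega=i\sum dw_j\wedge d\bar w_j$ and $J$ is the standard structure $J_0$ at the origin. Choose a unitary frame of $L$ with connection form $\frac12\sum(w_jd\bar w_j-\bar w_jdw_j)$. Put $z=\sqrt k\,w$, and write $s_k=e^{-|z|^2/2}f_k(z)$ in the induced frame of $L^k$. Then
\[
\nabla s_k=e^{-|z|^2/2}\Big(df_k-f_k\sum\bar z_jdz_j\Big).
\]
On a fixed ball in the $z$ coordinates the $f_k$ are uniformly bounded, $J$ tends uniformly to $J_0$, and $\bar\partial s_k$ tends uniformly to zero. Hence the standard Cauchy--Riemann operator $\bar\partial_0$ satisfies
\[
|\bar\partial_0f_k|\le\epsilon_k(1+|df_k|),\qquad \epsilon_k\to0 .
\]
For a cutoff function $\beta$ supported in the ball this gives $|\bar\partial_0(\beta f_k)|\le C+\epsilon_k|d(\beta f_k)|$. Integration by parts gives $\|d(\beta f_k)\|_2^2=2\|\bar\partial_0(\beta f_k)\|_2^2$. So $f_k$ is bounded in $W^{1,2}_{\rm loc}(\C^n)$, and $\bar\partial_0f_k\to0$ in $L^2_{\rm loc}$. By Rellich's theorem a subsequence converges in $L^2_{\rm loc}$ and almost everywhere. The limit is entire, and by continuity it satisfies $\eta\le\rho\le1$ at every point. \hfill$\Box$

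\medskip
It is therefore enough to prove our upper bounds for $\eta$ when an $\eta$-uniform map is given.

\subsection{Translations and derivative bounds}

For $a\in\C^n$ set
\[
T_af(z)=e^{\langle z,a\rangle-|a|^2/2}f(z-a).
\]
The density of $T_af$ is $\rho(z-a)$, and
\begin{equation}\label{weyl}
T_aT_b=e^{-i\im\langle a,b\rangle}\,T_{a+b}.
\end{equation}
The set of $\eta$-uniform maps is invariant under the $T_a$ and under unitary changes of coordinates in $\C^n$ and $\C^N$. By Montel's theorem it is compact for locally uniform convergence. It follows that $\log\rho$ and its derivatives of each order are bounded on $\C^n$.

\begin{lemma}\label{cauchy}
If $f$ is $\eta$-uniform and $v,v'$ are unit vectors, then
\[
|\partial_vf(0)|^2\le e,\qquad |\partial_v\partial_{v'}f(0)|\le e .
\]
\end{lemma}

\noindent{\bf proof}: Apply Cauchy's estimate to $f(\zeta v)$. The circle $|\zeta|=1$ gives the first bound, and the circle $|\zeta|^2=2$ gives $|\partial_v^2f(0)|\le e$. Now $2\,\partial_v\partial_{v'}f(0)$ is the mean over $|\zeta|=1$ of $\bar\zeta\,\partial^2_{v+\zeta v'}f(0)$, and the mean of $|v+\zeta v'|^2$ is $2$. \hfill$\Box$

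\section{An explicit upper bound for $\eta$}\label{explicit}

The map $[f]:\C^n\to\mathbb{CP}^n$ is ramified, at least after passing to a limit of translates. At a ramification point a linear factor removes one Taylor coefficient of $f$ along a line, and that gap is enough to make the density oscillate.

\medskip
\noindent{\bf proof of the upper bound in Theorem \ref{main}}: Let $f:\C^n\to\C^{n+1}$ be $\eta$-uniform, and let
\[
W=\det(f,\partial_1f,\dots,\partial_nf).
\]
Replacing $f$ by $T_af$ translates the function $|W|^2e^{-(n+1)|z|^2}$. The infimum of this function is zero. Indeed, if it were some $c>0$, then $\log|W|^2$ would be harmonic, and the mean value property would give $\log|W(0)|^2\ge\log c+(n+1)r^2$ for every $r$. After replacing $f$ by a limit of translates we may thus assume that $W(0)=0$.

Since $f(0)\ne0$, there are a unit vector $v$ and a number $\alpha\in\C$ with $\partial_vf(0)=\alpha f(0)$. Then
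\[
g(\zeta)=(1-\alpha\zeta)f(\zeta v)=\sum_{j\ge0}g_j\zeta^j
\]
has $g_1=0$. Let $I(t)=\sum|g_j|^2t^j$ be the mean of $|g|^2$ on the circle $|\zeta|^2=t$. The mean of $|1-\alpha\zeta|^2$ on that circle is $1+|\alpha|^2t$, so
\[
\eta\,e^t(1+|\alpha|^2t)\le I(t)\le e^t(1+|\alpha|^2t).
\]
Because $I$ has nonnegative coefficients and no linear term,
\[
16\,I(t)\le15\,I(0)+I(4t).
\]
Taking $t=2/5$ we get
\[
16\,\eta\,e^{2/5}\big(1+\tfrac25|\alpha|^2\big)\le 15+e^{8/5}+4e^{8/5}\cdot\tfrac25|\alpha|^2\le\big(15+e^{8/5}\big)\big(1+\tfrac25|\alpha|^2\big),
\]
where the last step uses $e^{8/5}<5$. Hence $\eta\le(15+e^{8/5})/(16e^{2/5})=0.83593\ldots$ \hfill$\Box$

\medskip
On $S^2$ this has a concrete meaning. Suppose that, for infinitely many $k$, two homogeneous polynomials of degree $k$ on $\C^2$ satisfy $\eta\le|p_k|^2+|q_k|^2\le1$ on the unit sphere. Then $\eta<0.836$.

\section{Theta functions and lower bounds for $\eta$}\label{theta}

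\subsection{Flat tori}

Let $d\mu$ be Lebesgue measure on $\C^n$ divided by $\pi^n$. For a lattice $\Lambda\subset\C^n$ write
\[
\Theta_\Lambda(\tau)=\sum_{x\in\Lambda\setminus0}e^{-\pi\tau|x|^2},\qquad \delta(\Lambda)=\min_{x\in\Lambda\setminus0}|x|^2 .
\]
Call $\Lambda$ symplectic if it has Euclidean covolume $1$ and $\im\langle\cdot,\cdot\rangle$ takes integer values on it.

Fix such a lattice and an integer $\ell\ge1$, and put $\Gamma=\sqrt{\pi\ell}\,\Lambda$. By (\ref{weyl}) there are signs $\chi(\gamma)=\pm1$ for which $\gamma\mapsto\chi(\gamma)T_\gamma$ is an action of $\Gamma$. If $\ell$ is even we take $\chi=1$. The entire functions fixed by this action, with the norm $|g|^2e^{-|z|^2}$, are the holomorphic sections of a Hermitian line bundle $L$ on $X=\C^n/\Gamma$, whose curvature is $-i\omega$ for $\omega=i\sum dz_j\wedge d\bar z_j$. They form a space of dimension $\ell^n$ (see \cite{bl}).

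Let $f=(f_1,\dots,f_{\ell^n})$ be an orthonormal basis of this space with respect to $d\mu$. Unfolding the integral over $X$ shows that the reproducing kernel of the space is obtained by summing the kernel $e^{\langle z,w\rangle}$ over the action. On the diagonal this gives the classical formula
\begin{equation}\label{bergman}
\rho(z)=|f(z)|^2e^{-|z|^2}=\sum_{\gamma\in\Gamma}\chi(\gamma)\,e^{-|\gamma|^2/2}\,e^{2i\im\langle z,\gamma\rangle}.
\end{equation}
For each integer $j\ge1$ we have $\chi(j\gamma)=\chi(\gamma)^j=\chi(\gamma)^{j^2}$. So $f(jz)$ is a tuple of holomorphic sections of $L^{j^2}$, with squared norm $\rho(jz)$. Dividing by a constant, we conclude that
\begin{equation}\label{ratio}
\eta(n,\ell^n)\ge\frac{\min\rho}{\max\rho}.
\end{equation}

\begin{prop}\label{examples}
For every symplectic lattice $\Lambda\subset\C^n$ there is a constant $C$ such that
\[
1-\eta(n,N)\le C\exp\big(-\tfrac{\pi}{2}\,\delta(\Lambda)\,N^{1/n}\big)\qquad\text{for all }N\ge n+1 .
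\]
\end{prop}

\noindent{\bf proof}: Take $\ell=\lfloor N^{1/n}\rfloor$, and add zero sections to reach $N$. By (\ref{bergman}) we have $|\rho-1|\le\Theta_\Lambda(\ell/2)$, so
\[
1-\eta(n,N)\le2\,\Theta_\Lambda(\ell/2)\le2\,\Theta_\Lambda(1/2)\,e^{-\pi\delta(\Lambda)(\ell-1)/2}.
\]
Finally $\ell-1\ge N^{1/n}-2$. \hfill$\Box$

\subsection{The hexagonal curve and its powers}

\noindent{\bf proof of the lower bounds in Theorem \ref{main}}: Take $n=1$, $\ell=2$ and the hexagonal lattice, for which $\delta=2/\sqrt3$. Put $q=e^{-2\pi/\sqrt3}=0.02657\ldots$ The six shortest vectors contribute to (\ref{bergman}) a term of the form
\[
2q\big(\cos a+\cos b+\cos(a+b)\big)=q\big(|1+e^{ia}+e^{-ib}|^2-3\big),
\]
which lies in $[-3q,6q]$. The other nonzero vectors contribute at most $6q^3+6q^4+12q^7+\dots<0.00012$ in absolute value. Hence $0.9201\le\rho\le1.1597$, and (\ref{ratio}) gives $\eta(1,2)>0.793$.

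Now let $(p,p')$ be one of the resulting pairs of sections of $L^k$, normalized so that $0.793\le|p|^2+|p'|^2\le1$. On the product of $n$ copies of the curve consider the binary form
\[
P_z(U,V)=\prod_{j=1}^n\big(p(z_j)\,U+p'(z_j)\,V\big).
\]
Expand it in a basis of the forms of degree $n$ that is orthonormal for the uniform probability measure on $S^3$. The $n+1$ coefficients are holomorphic sections of the $k$-th power of the product bundle. The sum of their squared norms is $\int_{S^3}|P_z|^2$, which is at most $1$. Since $\int_{S^3}\log|U|^2=-1$, Jensen's inequality and unitary invariance give
\[
\int_{S^3}|P_z|^2\ge\exp\int_{S^3}\log|P_z|^2\ge(0.793/e)^n>3.5^{-n}. \qquad\Box
\]

\section{An upper bound for $\eta$ in high dimension}\label{dim}

We prove Theorem \ref{high} by comparing two consequences of Stokes' theorem. The first limits how many eigenvalues of the pulled back Fubini--Study metric can be small. The second, a curvature identity, requires small eigenvalues at every scale between $m/n$ and $1$. Each scale uses up a share of order $\eta$ of what the first allows, and there are about $\log(n/m)$ scales.

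\subsection{Averages}

Let $f:\C^n\to\C^{n+m}$ be $\eta$-uniform, and put
\[
\omega=i\sum dz_j\wedge d\bar z_j,\qquad\theta=i\partial\bar\partial\log|f|^2=\omega+i\partial\bar\partial\log\rho .
\]
Let $\lambda_1,\dots,\lambda_n\ge0$ be the eigenvalues of $\theta$ with respect to $\omega$. For $s>0$ the form $\omega_s=\theta+s\omega$ is K\"ahler, and $\omega_s^n=P_s\,\omega^n$ with
\[
P_s=\prod_{a=1}^n(\lambda_a+s).
\]
This is a polynomial in $s$. Its coefficients are bounded functions on $\C^n$ with bounded derivatives of each order.

Let $M$ be the limit, along an ultrafilter, of the averages over the cubes $[-R,R]^{2n}$ as $R\to\infty$. It is a positive linear functional on bounded continuous functions, and $M[1]=1$. By Stokes' theorem, $M[\phi]=0$ whenever $\phi\,\omega^n$ is the exterior derivative of a bounded form. This applies to $\omega_s^n-(1+s)^n\omega^n$, so
\begin{equation}\label{volume}
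M[P_s]=(1+s)^n .
\end{equation}

Fix $0<t<1$. Define a new average, and a function $S$, by
\[
\E[\phi]=\frac{M[\phi\,P_t]}{(1+t)^n},\qquad x_a=\frac1{\lambda_a+t},\qquad S=\sum_{a=1}^nx_a .
\]
The first two derivatives of $P_s$ at $s=t$ are $P_tS$ and $P_t(S^2-\sum x_a^2)$. Differentiating the polynomial identity (\ref{volume}) gives
\[
\E[S]=\frac n{1+t},\qquad \E\Big[S^2-\sum x_a^2\Big]=\frac{n(n-1)}{(1+t)^2}.
\]
Since $\sum x_a^2\le S/t$, we obtain
\begin{equation}\label{budget}
\E[S]\le n,\qquad\E[S^2]\le n^2+\frac nt .
\end{equation}

Next consider the function
\[
\Phi=\int_t^1\log P_s\,\frac{ds}s .
\]
Its derivatives are bounded, because $P_s\ge s^n$. Let $\Delta\Phi$ be the trace of $i\partial\bar\partial\Phi$ with respect to $\omega_t$. Then $P_t\,\Delta\Phi\,\omega^n=n\,i\partial\bar\partial\Phi\wedge\omega_t^{n-1}$ is the exterior derivative of a bounded form, so
\begin{equation}\label{stokes}
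\E[\Delta\Phi]=0 .
\end{equation}

\subsection{The curvature estimate}

\begin{lemma}\label{curv}
At every point of $\C^n$,
\[
\Delta\Phi\le\frac{2e^2}{\eta}\,S\Big(S+\frac{m-1}t\Big)+\frac{8en}{\eta t}+2nS-n^2\log\frac1t .
\]
\end{lemma}

\noindent{\bf proof}: After a translation we may work at the origin. Choose unitary coordinates in the target so that $f=(f_0,\dots,f_{n+m-1})$ has $f_c(0)=0$ for $c\ge1$. Then $|f_0(0)|^2\ge\eta$. Put $w_c=f_c/f_0$, so that $w(0)=0$ and $\theta=i\partial\bar\partial\log(1+|w|^2)$ near $0$. By the singular value decomposition we can also arrange that
\[
\partial_bw_c(0)=\sqrt{\lambda_b}\,\delta_{bc}.
\]
Here and below $a,b,b'$ run from $1$ to $n$, and $c$ runs from $1$ to $n+m-1$. Set $\lambda_c=0$ for $c>n$, and $Q_{ab}^c=\partial_a\partial_bw_c(0)$.

\begin{enumerate}
\item We first compute $\Delta\Phi$. The matrix of $\omega_s$ is
\[
\Omega_{bb'}=s\,\delta_{bb'}+\frac{\langle\partial_bw,\partial_{b'}w\rangle}{1+|w|^2}-\frac{\langle\partial_bw,w\rangle\langle w,\partial_{b'}w\rangle}{(1+|w|^2)^2}.
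\]
At the origin it is diagonal with entries $\lambda_b+s$, and
\[
\partial_a\Omega_{bb'}=\sqrt{\lambda_{b'}}\,Q_{ab}^{b'},\qquad
\partial_a\bar\partial_a\Omega_{bb}=\sum_c|Q_{ab}^c|^2-\lambda_a\lambda_b-\delta_{ab}\lambda_a^2 .
\]
Therefore
\begin{align*}
\partial_a\bar\partial_a\log P_s&=\sum_b\frac{\partial_a\bar\partial_a\Omega_{bb}}{\lambda_b+s}-\sum_{b,b'}\frac{|\partial_a\Omega_{bb'}|^2}{(\lambda_b+s)(\lambda_{b'}+s)}\\
&=\sum_{b,c}\frac{s\,|Q_{ab}^c|^2}{(\lambda_b+s)(\lambda_c+s)}-\lambda_aY_s-\frac{\lambda_a^2}{\lambda_a+s},
\end{align*}
where $Y_s=\sum_b\lambda_b/(\lambda_b+s)$. This is a form of the Gauss equation. Multiply by $x_a$, sum over $a$, drop the last term and integrate against $ds/s$. As $\sum x_a\lambda_a=Y_t$, we get
\begin{equation}\label{gauss}
\Delta\Phi\le\|Q\|^2-\int_t^1Y_tY_s\,\frac{ds}s,
\end{equation}
where the Hilbert norm $\|\cdot\|$ on tensors is defined by
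\[
\|Q\|^2=\sum_{a,b,c}x_a|Q_{ab}^c|^2\int_t^1\frac{ds}{(\lambda_b+s)(\lambda_c+s)} .
\]

\item For $s\ge t$ we have $Y_t\ge Y_s\ge0$ and $Y_s\ge n-sS$. Hence $Y_tY_s\ge Y_s^2\ge2nY_s-n^2\ge n^2-2nsS$, and
\begin{equation}\label{scales}
\int_t^1Y_tY_s\,\frac{ds}s\ge n^2\log\frac1t-2nS .
\end{equation}

\item It remains to bound $\|Q\|$. Differentiating $f_c=f_0w_c$ twice gives $Q=H-B-B'$, where
\[
H_{ab}^c=\frac{\partial_a\partial_bf_c(0)}{f_0(0)},\qquad B_{ab}^c=\alpha_a\sqrt{\lambda_b}\,\delta_{bc},\qquad {B'}_{ab}^c=\alpha_b\sqrt{\lambda_a}\,\delta_{ac},
\]
and $\alpha_a=\partial_af_0(0)/f_0(0)$. By Lemma \ref{cauchy}, $|\alpha|^2\le e/\eta$. By the same lemma, for each $a$ the matrix $(H_{ab}^c)_{b,c}$ has operator norm at most $e/\sqrt\eta$. So each of its rows and columns has squared length at most $e^2/\eta$.

For $c\le n$ we bound the weight $(\lambda_b+s)^{-1}(\lambda_c+s)^{-1}$ by the mean of $(\lambda_b+s)^{-2}$ and $(\lambda_c+s)^{-2}$. For the other $m-1$ values of $c$ we bound it by $s^{-2}$. This gives
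\[
\sum_{b,c}\frac{|H_{ab}^c|^2}{(\lambda_b+s)(\lambda_c+s)}\le\frac{e^2}\eta\Big(\sum_b\frac1{(\lambda_b+s)^2}+\frac{m-1}{s^2}\Big).
\]
Integrating over $s\ge t$ and summing against $x_a$,
\[
\|H\|^2\le\frac{e^2}\eta\,S\Big(S+\frac{m-1}t\Big).
\]
For the other two tensors we use $x_a\le1/t$ and $x_a\lambda_a\le1$:
\begin{align*}
\|B\|^2&\le\sum_ax_a|\alpha_a|^2\sum_b\int_t^\infty\frac{\lambda_b\,ds}{(\lambda_b+s)^2}\le\frac{en}{\eta t},\\
\|B'\|^2&\le\sum_ax_a\lambda_a\sum_b|\alpha_b|^2\int_t^\infty\frac{ds}{s^2}\le\frac{en}{\eta t}.
\end{align*}
Thus $\|Q\|^2\le2\|H\|^2+8en/(\eta t)$.
\end{enumerate}
Inserting this and (\ref{scales}) into (\ref{gauss}) proves the lemma. \hfill$\Box$

\medskip
\noindent{\bf proof of Theorem \ref{high}}: Apply $\E$ to Lemma \ref{curv}. By (\ref{budget}) and (\ref{stokes}),
\[
n^2\log\frac1t\le\frac{2e^2}\eta\Big(n^2+\frac{nm}t\Big)+\frac{8en}{\eta t}+2n^2 .
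\]
Take $t=m/n$. Since $m\ge1$ and $\eta\le1$, we get
\[
\eta\log(n/m)\le4e^2+8e+2<54 . \qquad\Box
\]

\section{An upper bound for $\eta$ with any number of sections}\label{any}

\subsection{A linear programming inequality}

We use the symplectic Fourier transform
\[
\widehat h(\xi)=\int_{\C^n}h(z)\,e^{2i\im\langle z,\xi\rangle}\,d\mu(z),
\]
which is a unitary involution of $L^2(\mu)$. Let $\mathcal F$ be the Fock space of entire functions with the inner product $(g,g')=\int g\,\overline{g'}\,e^{-|z|^2}d\mu$. The operators $T_\xi$ are unitary on $\mathcal F$. We need two standard facts (see \cite[Chapter 1]{fo}). First, the Fourier transform of $|g|^2e^{-|z|^2}$ is $e^{-|\xi|^2/2}(T_\xi g,g)$. Second, Moyal's identity holds:
\[
\int(T_\xi g_1,g_1')\,\overline{(T_\xi g_2,g_2')}\,d\mu(\xi)=(g_1,g_2)\,\overline{(g_1',g_2')} .
\]

\begin{prop}\label{lp}
Let $h$ be a real continuous function on $\C^n$ with $h$ and $\widehat h$ integrable, $h(\xi)\le e^{-|\xi|^2}$ and $\widehat h\ge0$. If there is an $\eta$-uniform map $f:\C^n\to\C^N$, then
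\[
\frac{(1-\eta)^2}{4\eta}\ge\frac{\widehat h(0)}N-h(0).
\]
\end{prop}

\noindent{\bf proof}: For small $\epsilon>0$ put $g(z)=f(\sqrt{1-\epsilon}\,z)$. Then $|g|^2e^{-|z|^2}=rG$, where $G=e^{-\epsilon|z|^2}$ and $\eta\le r\le1$. In particular the components $g_1,\dots,g_N$ lie in $\mathcal F$. Set
\[
A(\xi)=\Big|\sum_j(T_\xi g_j,g_j)\Big|^2=e^{|\xi|^2}\,|\widehat{rG}(\xi)|^2 .
\]
This function is even, and it is integrable by Moyal's identity. By (\ref{weyl}),
\[
(T_\xi T_ag_j,T_ag_j)=e^{2i\im\langle a,\xi\rangle}(T_\xi g_j,g_j).
\]
So Moyal's identity also computes $\widehat A$, and the Cauchy--Schwarz inequality gives
\[
\widehat A(a)=\sum_{j,l}|(T_ag_j,g_l)|^2\ge\sum_j|(T_ag_j,g_j)|^2\ge\frac{A(a)}N .
\]
The function $h$ is even, since $h$ and $\widehat h$ are real. Hence $\int hA\,d\mu=\int\widehat h\widehat A\,d\mu\ge\frac1N\int\widehat hA\,d\mu$. The function
\[
\psi=e^{-|\xi|^2}-h+\widehat h/N
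\]
is nonnegative, bounded and continuous. Using Plancherel's theorem we find
\begin{equation}\label{plan}
\|rG\|_2^2=\int e^{-|\xi|^2}A\,d\mu\ge\int\psi A\,d\mu\ge\big\|\sqrt\psi\;\widehat{rG}\big\|_2^2 .
\end{equation}

As $\epsilon\to0$ the probability density $|\widehat G|^2/\|G\|_2^2$ concentrates at the origin. Therefore $\|(\sqrt\psi-\sqrt{\psi(0)})\widehat G\|_2=o(\|G\|_2)$. Also $\|rG\|_2\le\|G\|_2$. Pairing with $\widehat G$ in (\ref{plan}), we obtain
\[
\|rG\|_2\,\|G\|_2\ge\Big|\int\sqrt\psi\;\widehat{rG}\;\overline{\widehat G}\,d\mu\Big|=\sqrt{\psi(0)}\int rG^2\,d\mu+o(\|G\|_2^2).
\]
Let $r_1$ and $r_2$ be the means of $r$ and $r^2$ for the probability measure $G^2d\mu/\|G\|_2^2$. The last inequality says that $\sqrt{r_2}\ge\sqrt{\psi(0)}\,r_1-o(1)$. On the other hand, $(1-r)(r-\eta)\ge0$ gives
\[
r_2\le(1+\eta)r_1-\eta\le\frac{(1+\eta)^2}{4\eta}\,r_1^2 .
\]
Since $r_1\ge\eta$, letting $\epsilon\to0$ yields $\psi(0)\le(1+\eta)^2/(4\eta)$. Subtracting $1$ from both sides finishes the proof. \hfill$\Box$

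\subsection{The choice of auxiliary function}

For the sharp exponents we quote the following result. It is proved in \cite{ckmrv} in dimensions $8$ and $24$, and in \cite[Lemma 6.2 and (6.5)]{oa} in dimension $2$.

\begin{theorem}[\cite{ckmrv}, \cite{oa}]\label{magic}
Let $\Lambda\subset\mathbb R^{2n}$ be the hexagonal, $E_8$ or Leech lattice, scaled to have covolume $1$. For every $\tau>0$ there is a real radial Schwartz function $\phi$ on $\mathbb R^{2n}$ such that $\phi(x)\le e^{-\pi\tau|x|^2}$, the Fourier transform of $\phi$ is nonnegative, and
\[
\int\phi\,dx-\phi(0)=\Theta_\Lambda(\tau).
\]
\end{theorem}

\noindent{\bf proof of Theorem \ref{many}}: We will use the following remark. If $0<y\le3/4$ and $(1-\eta)^2/(4\eta)\ge y^2$, then $1-\eta\ge y$. To see this, treat the cases $\eta\ge1/4$ and $\eta<1/4$ separately.

Let $D$ be the ball about the origin whose radius $R$ satisfies $\mu(D)=R^{2n}/n!=2N$. Put
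\[
h=\frac{e^{-4R^2}}{\mu(D)}\,1_D*1_D,
\]
with the convolution taken with respect to $\mu$. Then $h\le e^{-4R^2}$, and $h$ vanishes for $|\xi|\ge2R$, so $h\le e^{-|\xi|^2}$. Also $\widehat h$ is nonnegative and integrable, $h(0)=e^{-4R^2}$ and $\widehat h(0)=2Ne^{-4R^2}$. Proposition \ref{lp} gives $(1-\eta)^2/(4\eta)\ge e^{-4R^2}$, where $R^2=(2\,n!\,N)^{1/n}$. By the remark, this proves the first lower bound for $1-\eta(n,N)$.

Buser and Sarnak \cite{bs} proved that for every $n$ there is a symplectic lattice with $\delta(\Lambda)\ge\frac1\pi(2\,n!)^{1/n}$. With this lattice, Proposition \ref{examples} gives the first upper bound.

Now let $n$ be $1$, $4$ or $12$, and let $\Lambda$ be the corresponding lattice of Theorem \ref{magic}. Then $\delta(\Lambda)$ is $2/\sqrt3$, $2$ or $4$, so in each case $c_n=\pi\delta(\Lambda)/2$. Take $\tau=N^{1/n}$ and $h(\xi)=\phi(\xi/\sqrt{\pi\tau})$. This $h$ satisfies the hypotheses of Proposition \ref{lp}, and $\widehat h(0)=N\int\phi\,dx$. Therefore
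\[
\frac{(1-\eta)^2}{4\eta}\ge\Theta_\Lambda(N^{1/n})\ge\exp\big(-2c_nN^{1/n}\big),
\]
and the remark gives the second lower bound. Each of the three lattices is symplectic for a suitable orthogonal identification of $\mathbb R^{2n}$ with $\C^n$. This is clear for $n=1$, and for the other two it is shown in the appendix to \cite{bs} by Conway and Sloane. So Proposition \ref{examples} gives the matching upper bound. \hfill$\Box$

\section{Further remarks}

We have not found the exact value of $\eta(n,n+1)$ for any $n$. For the hexagonal pair of Section \ref{theta}, the ratio $\min\rho/\max\rho$ is exactly $2^{-1/3}=0.7937\ldots$ It is the inverse of the condition number of a Gaussian Gabor frame, found numerically in \cite{sb} and evaluated in \cite{fa}. We expect this example to be extremal.

\begin{conj}
$\eta(1,2)=2^{-1/3}$.
\end{conj}

The argument of Section \ref{explicit} sees only averages over circles, so it cannot detect the hexagonal pattern. Note also that our lower bounds are all obtained on tori. The best constant for $S^2$ itself may be smaller, and \cite{sd} gives experimental evidence that it is at least about $0.15$.

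In high dimension our results give
\[
3.5^{-n}\le\eta(n,n+1)\le\frac{54}{\log n},
\]
which leaves the rate of decay open. The upper bound here improves on Theorem \ref{main} only for very large $n$. Its proof uses the size of the sections only through the bounds on two derivatives in Lemma \ref{cauchy}, and we believe that the lower bound is closer to the truth.

\begin{conj}
There is $c>0$ such that $\eta(n,n+1)\le e^{-cn}$ for all $n$.
\end{conj}

\end{document}
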